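\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ba}{\backslash}
\newcommand{\G}{\mathbb{G}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bs}{\mathrm{bs}}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\olh}{\mathrm{olh}}
\newcommand{\olc}{\mathrm{olc}}
\newcommand{\oP}{\mathsf{P}}
\newcommand{\oS}{\mathsf{S}}
\newcommand{\oQ}{\mathsf{Q}}
\newcommand{\oC}{\mathsf{C}}
\newcommand{\oD}{\mathsf{D}}

\begin{document}

\title{Embedded graphs and their deletion-contraction invariants}
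\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huggett and Moffatt showed that their Tutte polynomial of graphs in pseudo-surfaces is universal for deletion-contraction relations whose coefficients have a prescribed form. We remove this restriction. We first show, under a best possible hypothesis on the ground ring, that the invariants obeying just three classical relations are exactly the state sums over homeomorphism types of decorated two-coloured surfaces. We then allow arbitrary coefficients for every type of edge and find all the non-degenerate solutions over a field. There are six families, and two more on the hyperbola $(x-1)(y-1)=1$. In particular, up to choices of square roots, the Tutte polynomial of plane graphs has exactly six deletion-contraction extensions to ribbon graphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
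However one chooses the coefficients in the deletion-contraction relations for the bridges, loops and ordinary edges of a graph, the resulting invariant can be read off from the Tutte polynomial. The purpose of this paper is to find out what becomes of this fact for embedded graphs.

S.~Huggett and I.~Moffatt \cite{HM} describe graphs in pseudo-surfaces by coloured ribbon graphs. They give each edge $e$ a type $(i,j)$, where $i$ and $j$ are among the five connected one-edge objects $\bs,\bp,\nl,\olh,\olc$. Their main theorem is that the relations
\begin{equation}\label{split}
F(\G)=a_iF(\G\ba e)+b_jF(\G/e)
\end{equation}
are consistent when $a_{\nl}^2=a_{\bp}a_{\olh}$ and $b_{\nl}^2=b_{\bp}b_{\olh}$, and that the solution is then a normalisation of a four-variable polynomial $T_{ps}$. Two restrictions are built into this statement: each coefficient sees only half of the type, and the coefficients satisfy two equations. Without them the relations become
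\begin{equation}\label{full}
F(\G)=a_{ij}F(\G\ba e)+b_{ij}F(\G/e).
\end{equation}
It turns out that $T_{ps}$ is not universal for \eqref{full}, and we find what is missing. Our results are as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Relations imposed} & \textbf{All solutions} & \\ \hline
three classical relations only & state sums over two-coloured surfaces & Theorem~\ref{univ}\\ \hline
\eqref{full}, non-degenerate & eight explicit families & Theorem~\ref{class}\\ \hline
\eqref{split}, any coefficients in a field & that of \cite{HM}, or a trivial one & Proposition~\ref{splitprop}\\ \hline
\end{tabular}
\end{center}
Theorem~\ref{univ} assumes nothing about the remaining edges or about the values on edgeless graphs. The non-degeneracy condition in Theorem~\ref{class} excludes only recursions that reduce to a monomial, or to zero, on plane graphs. It cannot be dropped, and we do not classify the degenerate solutions of \eqref{full}.

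Section~\ref{s2} collects what we need about coloured ribbon graphs. Section~\ref{s3} presents the universality theorem, and Section~\ref{s4} the classification and its consequences. The proofs are in Sections~\ref{s5} and~\ref{s6}.

We write $E$ for the edge set, $A^c$ for $E\ba A$, and $A+e$ for $A\cup\{e\}$. Throughout,
\[X:=x-1,\qquad Y:=y-1,\qquad 0^0:=1.\]

\subsection{A review of universality theorems}
B.~Bollob\'as and O.~Riordan \cite{BR01,BR02} described all invariants of connected ribbon graphs that obey the classical relations at every non-loop edge. This includes edges whose deletion changes the surface, and for that reason their theorem does not cover the Krushkal polynomial \cite{Kr} (see \cite{ACEMS}). Relations of the form \eqref{split} come from the Hopf algebraic work of T.~Krajewski, I.~Moffatt and A.~Tanasa \cite{KMT}, which C.~Dupont, A.~Fink and L.~Moci \cite{DFM} extended to allow more general initial values. I.~Moffatt and M.~Thompson \cite{MT} put weights on the colour classes of orientable coloured ribbon graphs. They obtained a polynomial, with a universality property, that contains both $T_{ps}$ and the surface Tutte polynomial of \cite{GKRV}. The universality theorems of \cite{DFM,HM,KMT,MT} all begin with a recursion of a prescribed form that applies to every edge. For a recent account of the cellular case see \cite{Mo}.

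Asking which coefficients are possible is closer in spirit to the work of T.~Zaslavsky \cite{Z92} and of Bollob\'as and Riordan \cite{BR99} on abstract graphs with edge parameters.

\section{Coloured ribbon graphs and their minors}\label{s2}

\subsection{A review of coloured ribbon graphs}
We follow \cite{HM}. Ribbon graphs need not be connected or orientable, and we call their boundary components \emph{faces}. An edge has two \emph{ends}, lying on vertices, and two \emph{sides}, lying on faces. A \emph{doop} is an edge that is a loop in the dual $\G^*$, and it is orientable if that loop is. A \emph{bouquet} is a ribbon graph with one vertex.

A \emph{coloured ribbon graph} is a ribbon graph with a partition $\V$ of its vertices and a partition $\B$ of its faces into colour classes. We work up to homeomorphisms that preserve this structure. Contracting $e$ merges the classes of its ends, and the resulting vertex or vertices join the merged class. Deleting $e$ does the same to the faces along its sides. Operations on distinct edges commute, and duality interchanges deletion with contraction and $\V$ with $\B$. We put $\G|A:=\G\ba A^c$.

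Identifying the vertices in each class gives an abstract graph $\G/\V$, and dually $\G^*/\B$. Deletion and contraction in $\G$ act as deletion and contraction in $\G/\V$, and as contraction and deletion in $\G^*/\B$. We use $r$ for the rank and $T$ for the Tutte polynomial of an underlying abstract graph, with $r(A):=r(\G|A)$. The Euler genus is
\[\gamma(\G)=|E|-r(\G)-r(\G^*),\]
and $\G$ is \emph{plane} if $\gamma(\G)=0$.

\subsection{Edge types and norms}
Isolated vertices being ignored, put $i(e):=\G/e^c$ and $j(e):=\G|e$. The \emph{type} of $e$ is $(i(e),j(e))$. It can be recognised from the following table \cite[Section~6]{HM}, whose last column is explained below. Duality reverses the order of the five one-edge graphs.
\begin{center}\small
\begin{tabular}{|c|l|l|c|}
\hline
$t$ & $j(e)=t$ & $i(e)=t$ & step\\ \hline
$\bs$ & ends of different colours & bridge of $\G/\V$ & $(-1,-1,0)$\\
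$\bp$ & any other non-loop & any other orientable doop & $(0,-1,0)$\\
$\nl$ & non-orientable loop & non-orientable doop & $(0,0,0)$\\
$\olh$ & orientable loop, not a bridge of $\G^*/\B$ & non-doop, sides of one colour & $(0,1,0)$\\
$\olc$ & bridge of $\G^*/\B$ & sides of different colours & $(0,1,1)$\\ \hline
\end{tabular}
\end{center}
A bridge of $\G/\V$ is an orientable doop, and has type $(\bs,\bs)$ in every minor containing it. Dually, a bridge of $\G^*/\B$ is an orientable loop and always has type $(\olc,\olc)$. An edge is \emph{ordinary} if it has type $(\olc,\bs)$.

Let $\phi_{\G}(A)\in\mathbb Z^3$ list the numbers of vertex classes, vertices, and face classes of the edgeless minor $\G/A\ba A^c$. For $e\notin A$, the difference $\phi_{\G}(A+e)-\phi_{\G}(A)$ is the \emph{step} of the one-edge minor $(\G|(A+e))/A$, as listed in the table. In particular $\phi_{\G}$ determines all edge types.

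A vector $c=(c_{\bs},c_{\bp},c_{\nl},c_{\olh},c_{\olc})$ is \emph{admissible} if $\Delta_c:=c_{\nl}^2-c_{\bp}c_{\olh}$ is zero. Order the edges $e_1,\dots,e_k$, and let $N_c(\G)$ be the product of $c_t$ over the $k$ minors $t=(\G|\{e_1,\dots,e_l\})/\{e_1,\dots,e_{l-1}\}$. Their steps sum to $\phi_{\G}(E)-\phi_{\G}(\emptyset)$. This sum and $k$ determine the multiset of minors up to exchanging pairs $\{\nl,\nl\}$ with pairs $\{\bp,\olh\}$. So for admissible $c$ they determine $N_c(\G)$, which is a \emph{norm} in the sense of \cite{DFM}. Placing $e$ last or first gives
\begin{equation}\label{norm}
N_c(\G)=c_{i(e)}N_c(\G\ba e)=c_{j(e)}N_c(\G/e).
\end{equation}

\subsection{Joins, doubling and subdividing}\label{ops}
A \emph{join} $\G_1\vee\G_2$ is formed by gluing a vertex of $\G_1$ to a vertex of $\G_2$ along a boundary arc, and merging the two vertex classes and the two face classes involved. An edge $e$ is \emph{pendant} if it has an end of degree one that is alone in its class, so that $\G=(\G/e)\vee\bs$. It is a \emph{monogon} if it is pendant in $\G^*$, so that $\G=(\G\ba e)\vee\olc$.

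Let $\oS_e\G$ be obtained by subdividing $e$ into edges $e,e'$, with a new colour for the new vertex. Dually, let $\oP_e\G$ be obtained by doubling $e$ into edges $e,e'$ that bound a digon, with a new colour for the new face. Then
\[
\oS_e\G/e'=\G=\oP_e\G\ba e',\qquad \oS_e\G\ba e'=(\G\ba e)\vee\bs,\qquad \oP_e\G/e'=(\G/e)\vee\olc .
\]
These operations take place inside the ribbon $e$, so they commute with joins and with all operations on other edges. They preserve the property that another edge is pendant or a monogon. They also preserve its type, because deleting both $e$ and $e'$ gives $\G\ba e$, and contracting both gives $\G/e$, up to isolated vertices.

\section{The universal Tutte invariant}\label{s3}

We begin by imposing as little as possible.

\begin{definition}
Let $R$ be a commutative ring and $x,y\in R$. A map $F$ from coloured ribbon graphs to an $R$-module is a \emph{Tutte function} if
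\begin{equation}\label{tutte}
F(\G)=\begin{cases}
F(\G\ba e)+F(\G/e)&\text{if $e$ is ordinary,}\\
xF(\G/e)&\text{if $e$ is pendant,}\\
yF(\G\ba e)&\text{if $e$ is a monogon.}
\end{cases}
\end{equation}
\end{definition}

A \emph{state} is a pair $(\G,A)$ with $A\subseteq E$. The closed surface obtained by capping the faces of $\G$ is the union of the \emph{black part} $\G|A$ and the \emph{white part} $\G^*|A^c$, which meet in their common boundary. Group the components of the black part into \emph{blocks}, one for each component of the spanning subgraph of $\G/\V$ with edge set $A$. A block with $k$ components, $v$ vertices and $n$ vertex classes is given the \emph{label} $v-n-k+1$. Use $\G^*/\B$ and $A^c$ to define white blocks and their labels in the same way.

\begin{definition}
The \emph{shape} $\sigma(\G,A)$ is the homeomorphism type of this black and white surface, together with its blocks and labels. A \emph{free disc} is a disc that forms a block by itself, with label $0$. A function $\omega$ on shapes obeys the \emph{disc rules} if inserting a free black disc into the white part multiplies $\omega$ by $X$, and inserting a free white disc into the black part multiplies it by $Y$.
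\end{definition}

\begin{theorem}[Universality]\label{univ}
Suppose that $xR+yR=R$. Then $F$ is a Tutte function if and only if
\begin{equation}\label{statesum}
F(\G)=\sum_{A\subseteq E}\omega(\sigma(\G,A))
\end{equation}
for a function $\omega$ obeying the disc rules, and this $\omega$ is unique. If $xR+yR\neq R$, then some Tutte function is not of the form \eqref{statesum}.
\end{theorem}

The proof is in Section~\ref{s5}. Over a field the hypothesis is just $(x,y)\neq(0,0)$.

\section{The full family of deletion-contraction invariants}\label{s4}

\subsection{Coloured ribbon graphs (or graphs embedded in pseudo-surfaces)}
Let $K$ be a field. A \emph{deletion-contraction invariant} is a $K$-valued function $F$ that satisfies \eqref{full} at every edge, for some constants $a_{ij},b_{ij}\in K$. As in \cite{HM}, we require its value on an edgeless graph with $n$ vertex classes, $m$ face classes and $v$ vertices to be $\alpha^n\beta^m\delta^v$, and we take $\alpha\beta\delta\neq0$. We call $F$ \emph{non-degenerate} if the two coefficients for ordinary edges are non-zero, and $F(\bs)$ and $F(\olc)$ are not both zero.

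Dividing $F(\G)$ by $F(\G\ba E)$ makes $\alpha=\beta=\delta=1$, and multiplies $b_{ij}$ by a non-zero constant depending on the step of $j$. By \eqref{norm}, multiplying $F$ by $N_c$ replaces $a_{ij}$ and $b_{ij}$ by $c_ia_{ij}$ and $c_jb_{ij}$. Hence an invertible rescaling makes any non-degenerate invariant \emph{normalised}: it equals $1$ on edgeless graphs, and both coefficients for ordinary edges are $1$.

Put $d(\G):=r(\G)-r(\G/\V)$, so that $d(\G^*)=r(\G^*)-r(\G^*/\B)$. For $A\subseteq E$ let $\hat A$ be the edge set of a maximal forest in $\G|A$. Only the steps of $\bs$ and $\bp$ occur along a forest, so
\[\phi_{\G}(\hat A)-\phi_{\G}(\emptyset)=\bigl(-r((\G|A)/\V),\,-r(A),\,0\bigr).\]
It follows that $N_c(\G/\hat A)$ does not depend on the choice of $\hat A$.

\begin{definition}\label{families}
Let $x,y,p,h,z,\tau\in K$, and let $a=(X,a_{\bp},a_{\nl},a_{\olh},1)$ and $b=(1,b_{\bp},b_{\nl},b_{\olh},Y)$ be admissible. We define the following families of functions of $\G$.
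\begin{align*}
\text{I}:&\quad \sum_{A\subseteq E}N_a(\G/A)\,N_b(\G|A).\\
\text{II}:&\quad \sum_{A\subseteq E}p^{d(\G|A)}\,Y^{|A|-r(A)}N_a(\G/\hat A).\\
\text{III}:&\quad \text{the sum in II, restricted to those $A$ for which $\G|A$ is orientable.}\\
\text{II}^*,\ \text{III}^*:&\quad \text{the functions in II and III, with $x$ and $y$ interchanged, evaluated at $\G^*$.}\\
\text{IV}:&\quad p^{d(\G)}h^{d(\G^*)}\,T(\G;x,y)\text{ if $\G$ is plane, and $0$ otherwise.}
\end{align*}
When $XY=1$ and $(p,h)\neq(0,0)$, put $M(\G):=x^{r(\G)}y^{r(\G^*)}p^{d(\G)}h^{d(\G^*)}$ and define two more.
\begin{align*}
\text{V}:&\quad z^{\gamma(\G)}M(\G).\\
\text{VI}:&\quad \tau^{\gamma(\G)/2}M(\G)\text{ if $\G$ is orientable, and $0$ otherwise.}
\end{align*}
\end{definition}

\begin{theorem}[Classification]\label{class}
Let $(x,y)\neq(0,0)$. The normalised deletion-contraction invariants with $F(\bs)=x$ and $F(\olc)=y$ are exactly the functions in Definition~\ref{families}.
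\end{theorem}

Family~I is the solution of \eqref{split} found in \cite{HM}. The other three classes of embedded graphs considered there arise by forgetting one or both colourings. Forgetting commutes with taking minors, so their invariants are also invariants of coloured ribbon graphs, and Theorem~\ref{class} covers all four classes. We spell out the most familiar one.

\subsection{Ribbon graphs (or graphs cellularly embedded in surfaces)}
Here $\bs=\bp$ and $\olh=\olc$, which leaves nine edge types. Put $\rho(A):=r(A)+\frac12\gamma(\G|A)$ and
\[T^{\mathrm{or}}(\G;x,y):=\sum_{\G|A\text{ orientable}}X^{r(E)-r(A)}Y^{|A|-r(A)}.\]

\begin{corollary}\label{six}
Let $x,y$ be indeterminates and $K\supseteq\mathbb Q(x,y)$ an algebraically closed field. A $K$-valued function on ribbon graphs equals $T(\G;x,y)$ on plane graphs and satisfies relations of the form \eqref{full} if and only if, for some choice of $X^{1/2}$ and $Y^{1/2}$, it is one of the following.
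\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}
\hline
\textup{Family} & \textup{Value on $\G$} & \textup{Value on $\nl$}\\ \hline
\textup{I} & $\sum_{A}X^{\rho(E)-\rho(A)}Y^{|A|-\rho(A)}$ & $X^{1/2}+Y^{1/2}$\\
\textup{II} & $X^{\gamma(\G)/2}\,T(\G;x,y)$ & $X^{1/2}y$\\
\textup{III} & $X^{\gamma(\G)/2}\,T^{\mathrm{or}}(\G;x,y)$ & $X^{1/2}$\\
$\mathrm{II}^*$ & $Y^{\gamma(\G)/2}\,T(\G^*;y,x)$ & $Y^{1/2}x$\\
$\mathrm{III}^*$ & $Y^{\gamma(\G)/2}\,T^{\mathrm{or}}(\G^*;y,x)$ & $Y^{1/2}$\\
\textup{IV} & $0^{\gamma(\G)}\,T(\G;x,y)$ & $0$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

The last column shows that the six are different. The first is $T_{cs}(\G;X,Y)$ in the notation of \cite{HM}, the two-variable Bollob\'as--Riordan polynomial. Since $\nl$ is self-dual, the table characterises it: it is the only one of the six that satisfies the usual duality relation and does not vanish on every non-plane graph.

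\subsection{The degenerate case}
For relations of the form \eqref{split} we can dispense with all hypotheses.

\begin{proposition}\label{splitprop}
Let $a$ and $b$ be vectors over any commutative ring. There is a function that equals $1$ on edgeless graphs and satisfies \eqref{split} at every edge if and only if $\Delta_a=\Delta_b$ and $\Delta_a(a_t+b_t)=0$ for all five $t$. In particular, over a field, either $a$ and $b$ are admissible or the function vanishes on every graph with an edge.
\end{proposition}

For \eqref{full}, both parts of the non-degeneracy condition are needed. Take $K=\mathbb Q$ and $F(\G)=2^{\ell(\G)}$, where $\ell$ counts non-orientable loops. This satisfies \eqref{full} with every $b_{ij}=0$. Any coefficients $a',b'$ for ordinary edges must satisfy $a'+b'=1$, from the plane digon, and $a'+2b'=1$, from $\oS_e\nl$ with one edge doubled. So $b'=0$, and $F$ cannot be rescaled to a normalised invariant.

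Now let $F'=N_cF$ with $c=(0,1,1,1,0)$. This vanishes on $\G$, $\G\ba e$ and $\G/e$ whenever $e$ is ordinary, so it is normalised, with $x=y=0$. It has $F'(\oS_e\nl)=0\neq F'(\nl)$ and $F'(\bp)=1$. When $x=0$, however, families V and VI vanish on $\bp$, and the others take equal values on $\oS_e\nl$ and $\nl$ by the recursions in Section~\ref{cases}.

\subsection{Relating to polynomials in the literature}
If $Xa_{\bp}\neq0$, then a member of family~II equals
\[N_a(\G)\sum_{A\subseteq E}X^{-r((\G|A)/\V)}\,(p/a_{\bp})^{d(\G|A)}\,Y^{|A|-r(A)}.\]
This is a normalisation of Las~Vergnas' Tutte polynomial \cite{LV} of the matroid perspective from the cycle matroid of $\G$ to that of $\G/\V$. The orientable spanning subgraphs of $\G$ are the balanced subgraphs of its signed graph, so $T^{\mathrm{or}}$ is a form of Zaslavsky's balanced dichromatic polynomial \cite{Z95}. Thus the ingredients of Definition~\ref{families} are familiar. The content of Theorem~\ref{class} is that they satisfy \eqref{full} and that nothing else does.

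The summands of the Krushkal polynomial \cite{Kr} and of the surface Tutte polynomial \cite{GKRV} of a ribbon graph are functions of the shape. Theorem~\ref{univ} shows that sums of this kind are forced by \eqref{tutte} alone. Krushkal \cite{Kr} also considered a Tutte skein module of isotopy classes of graphs in a fixed surface, and Theorem~\ref{univ} resembles Przytycki's basis theorem for the skein module of a thickened surface \cite{Pr}. In a skein module one can resolve every crossing. Here the graphs must remain cellular, and \eqref{tutte} may apply to no edge of a given graph.

\section{Proofs for Section~\ref{s3}}\label{s5}

\subsection{Weights}
A \emph{weight} is a function $w$ on states such that, for $e\notin A$,
\begin{align}
w(\G,A)&=w(\G\ba e,A)&&\text{if } i(e)=\olc,\tag{W1}\\
w(\G,A+e)&=w(\G/e,A)&&\text{if } j(e)=\bs,\tag{W2}\\
w(\G,A)&=Xw(\G,A+e)&&\text{if $e$ is pendant,}\tag{W3}\\
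w(\G,A+e)&=Yw(\G,A)&&\text{if $e$ is a monogon.}\tag{W4}
\end{align}
Arguments by duality use the symmetry $(\G,A)\mapsto(\G^*,A^c)$, $x\leftrightarrow y$. We recover weights from their sums by doubling and subdividing edges, an idea that goes back to Brylawski's tensor product formula and its use in \cite{JVW}.

Form $\oQ_e\G$ by subdividing $e$ into $g,f$ and then doubling $f$ into $f,f'$. In it, $f$ is ordinary, $g$ has type $(i(e),\bs)$, and
\begin{equation}\label{Q}
\oQ_e\G/g=\oP_e\G,\qquad \oQ_e\G\ba f=\oS_e\G,\qquad \oQ_e\G/f=\G\vee\olc .
\end{equation}
Also $\oQ_e\G\ba g$ is a join of $\G\ba e$ with a plane digon whose colours are all distinct.

\begin{lemma}\label{double}
Let $w$ be a weight, $e\notin A$, $w_0=w(\G,A)$ and $w_1=w(\G,A+e)$. The sets $A$, $A+e$, $A+e'$, $A+e+e'$ have weights $w_0,w_1,w_1,Yw_1$ in $\oP_e\G$, and $Xw_0,w_0,w_0,w_1$ in $\oS_e\G$.
\end{lemma}
\begin{proof}
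The first three values for $\oP_e\G$ follow from (W1). For the fourth, consider the state $(\oQ_e\G,A\cup\{g,f,f'\})$. Applying (W2) to $g$ gives $w(\oP_e\G,A+e+e')$. Applying (W2) to $f$, and then (W4) and (W1) to $f'$, gives $Yw_1$. The values for $\oS_e\G$ are dual.
\end{proof}

Suppose that $\lambda x+\mu y=1$. Extend $F$ linearly to formal combinations of graphs, and put
\[
\oC_e:=\mu(\oP_e-1)+\lambda(x+1-\oS_e),\qquad
\oD_e:=1-\oC_e=\mu(y+1-\oP_e)+\lambda(\oS_e-1).
\]

\begin{lemma}\label{weights}
If $\lambda x+\mu y=1$, then $F(\G)=\sum_Aw(\G,A)$ defines a bijection from weights to Tutte functions, with inverse
\begin{equation}\label{inverse}
w(\G,A)=F\Bigl(\,\prod_{e\in A}\oC_e\prod_{e\in A^c}\oD_e\;\G\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $w$ be a weight. Splitting its sum $F$ according to whether $e\in A$ gives \eqref{tutte}. By Lemma~\ref{double}, applying $\oP_e$ replaces each pair of terms $w_0+w_1$ by $w_0+(y+1)w_1$, and applying $\oS_e$ replaces it by $(x+1)w_0+w_1$. So $\oC_e$ replaces it by $w_1$, and $\oD_e$ by $w_0$. Doing this for every edge gives \eqref{inverse}.

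Conversely, let $F$ be a Tutte function and define $w$ by \eqref{inverse}. Its sum is $F$, because $\oC_e+\oD_e=1$. Suppose that $i(e)=\olc$. Then $e'$ is ordinary in $\oS_e\G$, so
\[F(\oS_e\G)-F(\G)=xF(\G\ba e).\]
Both $g$ and $f$ are ordinary in $\oQ_e\G$. Expanding at each and using \eqref{Q} gives
\[(x+y)F(\G\ba e)+F(\oP_e\G)=F(\oS_e\G)+yF(\G),\]
and hence $(y+1)F(\G)-F(\oP_e\G)=yF(\G\ba e)$. Therefore
\begin{equation}\label{De}
F(\oD_e\G)=F(\G\ba e)\qquad\text{if } i(e)=\olc .
\end{equation}
If $e$ is a monogon, it follows that $F(\oC_e\G)=F(\G)-F(\G\ba e)=YF(\oD_e\G)$. By Section~\ref{ops}, these identities still hold after other edges have been doubled or subdivided. This gives (W1) and (W4), and the other two conditions are dual.
\end{proof}

\subsection{Slides and shapes}
Call two states \emph{equivalent} if they are related by the deletions in (W1), the contractions in (W2), and their inverses. A \emph{slide along $e$} moves an end of another edge, adjacent to an end of $e$, along a side of $e$ to its far end. The colours of the faces are carried with them. Moves of this kind underlie the universality proofs in \cite{BR01,BR02}.

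\begin{lemma}\label{slide}
A slide along an edge $e\in A$ takes $(\G,A)$ to an equivalent state, and does not change $\G/e$.
\end{lemma}
\begin{proof}
Subdivide $e$, giving the new vertex a new colour and putting both halves in $A$. Attach the moving end to the new vertex. Both halves have $j=\bs$. Contracting one gives the state before the slide, and contracting the other gives the state after it. Contracting both gives $\G/e$.
\end{proof}

\begin{lemma}\label{shapes}
Two states are equivalent if and only if they have the same shape.
\end{lemma}
\begin{proof}
The contraction in (W2) preserves the black and white surface, and lowers $v$ and $n$ by one in a single block. With the dual statement, this shows that equivalent states have the same shape.

For the converse we treat the two parts separately. A state is obtained by gluing the vertex-coloured ribbon graphs $\G|A$ and $\G^*|A^c$ along their boundaries. Suppose that two gluings induce the same bijection of oriented boundary circles. Then they differ only in how the ends of the edges in $A^c$ are interleaved with the sides of the edges in $A$, so they give equivalent states by Lemma~\ref{slide}. Contracting an edge of $\G|A$ with differently coloured ends, or undoing such a contraction, can be carried out in the state without changing $\G^*|A^c$. The dual statement also holds.

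So consider a vertex-coloured ribbon graph whose boundary circles are numbered and oriented. It is enough to bring it, by these contractions and their inverses, to a form that depends only on its blocks, its labels, and its homeomorphism type as a surface with numbered, oriented boundary. All slides are available, by the proof of Lemma~\ref{slide}.

\emph{Vertices.} Contract edges until each block has one colour. The label of a block is now its number of vertices minus its number of components. In each component, slide edge ends along a spanning tree towards a root until the component is a bouquet with leaves attached. The number of leaves in a block is its label. A leaf can be moved to any position on any bouquet of its block. To see this, attach leaves at both the old and the new position, give these two leaves a common new colour, and contract either leaf edge. We may therefore ignore the leaves and consider one bouquet, with boundary circles $\beta_1,\dots,\beta_k$.

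\emph{Boundary circles.} If $k>1$, some edge has exactly one side on $\beta_k$, because the dual is connected. Slide an end of this edge along the other sides on $\beta_k$ in turn. It becomes an orientable loop with adjacent ends, bounding $\beta_k$. Such a loop can be moved anywhere around the vertex by sliding other ends along it, so we can set it aside. Repeating this leaves $k-1$ such loops, bounding $\beta_2,\dots,\beta_k$, together with a bouquet with one boundary circle. By the classification of surfaces in its handle slide form (see, e.g., \cite{MM}), slides take this bouquet to $e_1f_1e_1f_1\cdots e_gf_ge_gf_g$ with all loops orientable, or to $e_1e_1\cdots e_ge_g$ with all loops non-orientable. Which form occurs is determined by the genus and orientability.

\emph{Orientations.} Orient the vertex so that it agrees with $\beta_1$ along the arc at the start of the word. Both forms have a reflection preserving that arc, so the two possible outcomes are isomorphic. Place the $k-1$ loops on the arc in order. It remains to say, for each $l>1$, whether $\beta_l$ agrees with the orientation of the vertex. In the orientable case this is determined by the homeomorphism type. In the non-orientable case it can be changed, by sliding the loop bounding $\beta_l$ once along $e_1$ and then moving it back around the vertex.
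\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
By Lemma~\ref{shapes}, the functions satisfying (W1) and (W2) are exactly the functions of the shape. If $e\notin A$ is pendant, then $\sigma(\G,A)$ is $\sigma(\G,A+e)$ with a free black disc inserted. Every insertion arises in this way, since a pendant edge can be attached in any face. So (W3) and (W4) are the disc rules, and the first claim is Lemma~\ref{weights}.

If $xR+yR\neq R$, let $F$ take the value $1\in R/(xR+yR)$ on $\nl$, and $0$ on every other graph. If $e$ is ordinary, then $\G$ and $\G\ba e$ have at least two vertex classes, and $\G/e$ has at least two face classes. It follows that every term in \eqref{tutte} is zero, so $F$ is a Tutte function. A sum \eqref{statesum} with values in this module satisfies $F(\oS_e\G)=F(\G)$, by Lemma~\ref{double}. This fails for $\G=\nl$.
\end{proof}

\section{Proofs for Section~\ref{s4}}\label{s6}

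We use three bouquets, each with a single face:
\begin{itemize}
\item $\T$ has cyclic word $efef$, with both loops orientable;
\item $\K$ has cyclic word $efef$, with $e$ non-orientable and $f$ orientable;
\item $\LL$ has cyclic word $egefgf$, with $e,g$ non-orientable and $f$ orientable.
\end{itemize}
Both edges of $\T$ have type $(\bp,\olh)$. Contracting a non-orientable loop reverses one of the arcs between its ends, and changes the orientability of the loops interlaced with it. Hence
\begin{equation}\label{small}
\K\ba f=\K/e=\nl,\quad \K\ba e=\olh,\quad \K/f=\bp,\qquad \LL/e\cong\T,\quad \LL/g\cong\K .
\end{equation}

\subsection{The weight of a deletion-contraction invariant}
Let $F$ be a normalised deletion-contraction invariant with $(F(\bs),F(\olc))=(x,y)\neq(0,0)$.

\begin{lemma}\label{mult}
Suppose that $E(\G)=E(\G_1)\sqcup E(\G_2)$, and that $\phi_{\G}(A_1\cup A_2)-\phi_{\G_1}(A_1)-\phi_{\G_2}(A_2)$ is independent of $A_1\subseteq E(\G_1)$ and $A_2\subseteq E(\G_2)$. Then $F(\G)=F(\G_1)F(\G_2)$.
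\end{lemma}
\begin{proof}
Each edge has the same type in $\G$ as in the factor containing it, and the hypothesis is preserved when that edge is deleted or contracted in both. The result follows from \eqref{full} by induction on $|E|$.
\end{proof}

The lemma applies to joins, the constant being $(-1,-1,-1)$. So $F$ is a Tutte function, and by \eqref{inverse} its weight $w$ is multiplicative over joins. If $j(e)=\olc$, then $\phi_{\G}(A+e)-\phi_{\G}(A)$ is constant. Apply the lemma to $\G$ with factors $\G/e$ and $\olc$, and to $\G\ba e$ with factors $\G/e$ and a single vertex. With the dual statement, this gives
\begin{equation}\label{bridges}
\begin{aligned}
F(\G\ba e)&=F(\G/e),&F(\G)&=yF(\G/e)&&\text{if } j(e)=\olc,\\
F(\G\ba e)&=F(\G/e),&F(\G)&=xF(\G/e)&&\text{if } i(e)=\bs.
\end{aligned}
\end{equation}

For each one-edge graph $t$, define $a_t:=w(t,\emptyset)$ and $b_t:=w(t,E)$. Thus $a_{\olc}=b_{\bs}=1$, $a_{\bs}=X$ and $b_{\olc}=Y$. Consider the following rules, each asserted for all $\G$, $A$ and $e\notin A$.
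\begin{align*}
(\mathrm D_t)&&w(\G,A)&=a_t\,w(\G\ba e,A)&&\text{if } i(e)=t,\\
(\mathrm C_t)&&w(\G,A+e)&=b_t\,w(\G/e,A)&&\text{if } j(e)=t,\\
(\mathrm B)&&w(\G,A)&=Xw(\G,A+e)&&\text{if } i(e)=\bp,\\
(\mathrm L)&&w(\G,A+e)&=Yw(\G,A)&&\text{if } j(e)=\olh.
\end{align*}

\begin{lemma}\label{always}
The rule $(\mathrm C_t)$ holds for every $t\neq\olh$, and $(\mathrm D_t)$ holds for every $t\neq\bp$.
\end{lemma}
\begin{proof}
By duality we need only consider $(\mathrm C_t)$. For $t=\bs$ it is (W2). For $t=\olc$, equations \eqref{De} and \eqref{bridges} give $F(\oC_e\G)=YF(\G/e)$, and the rule follows from \eqref{inverse}.

For $t=\bp$, choose one end vertex of $e$ and slide all the other edge ends there along $e$. For $t=\nl$, choose one of the two arcs between the ends of $e$ and slide all the edge ends on it along $e$. They arrive on the other arc, since $e$ is non-orientable. In both cases we obtain a join $(\G/e)\vee t$. The rule follows from Lemma~\ref{slide} and multiplicativity.
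\end{proof}

\begin{lemma}\label{dich}
At least one of $(\mathrm C_{\olh})$ and $(\mathrm L)$ holds, and at least one of $(\mathrm D_{\bp})$ and $(\mathrm B)$ holds.
\end{lemma}
\begin{proof}
Let $a',b'$ be the coefficients in \eqref{full} for the type $(\olc,\olh)$. If $j(e)=\olh$ in $\G$, then $e$ has this type in $\h=\oP_e\G$, and keeps it when other edges are doubled or subdivided. By \eqref{inverse}, for every $A'\subseteq E(\h)$ not containing $e$,
\[w(\h,A')+w(\h,A'+e)=a'w(\h\ba e,A')+b'w(\h/e,A').\]
Put $w_0=w(\G,A)$, $w_1=w(\G,A+e)$ and $w_2=w(\G/e,A)$. The edge $e'$ is a monogon in $\h/e$. Taking $A'=A$ and $A'=A+e'$, and using Lemma~\ref{double}, we get
\[w_0+w_1=a'w_0+b'w_2,\qquad w_1+Yw_1=a'w_1+b'Yw_2 .\]
If $a'=1$, then $w_1=b'w_2$ always. Taking $\G=\olh$ shows that $b'=b_{\olh}$, so this is $(\mathrm C_{\olh})$. In general, subtracting $Y$ times the first equation from the second gives $(1-a')(w_1-Yw_0)=0$. So $(\mathrm L)$ holds if $a'\neq1$. The second statement is dual.
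\end{proof}

By \eqref{small} and Lemma~\ref{always}, the sets $\emptyset$, $\{e\}$ and $\{e,f\}$ have weights $a_{\nl}^2$, $a_{\nl}b_{\nl}$ and $b_{\nl}^2$ in $\K$. Since $i(e)=\bp$ and $j(f)=\olh$ in $\K$, we obtain
\begin{equation}\label{klein}
\begin{aligned}
(\mathrm D_{\bp})&\implies \Delta_a=0,&\qquad (\mathrm B)&\implies a_{\nl}^2=Xa_{\nl}b_{\nl},\\
(\mathrm C_{\olh})&\implies \Delta_b=0,& (\mathrm L)&\implies b_{\nl}^2=Ya_{\nl}b_{\nl}.
\end{aligned}
\end{equation}

\subsection{The four cases}\label{cases}

\begin{proof}[Proof of Theorem~\ref{class}]
Lemma~\ref{dich} leaves four cases. In each we find a recursion that determines $F$, and check that a function in Definition~\ref{families} satisfies it. These checks are valid for all permitted values of the parameters, so they also show that every function listed is a normalised deletion-contraction invariant. Put $p=b_{\bp}$ and $h=a_{\olh}$, and let $(i,j)$ denote the type of $e$.

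\smallskip
\emph{Case 1: $(\mathrm D_{\bp})$ and $(\mathrm C_{\olh})$ hold.} Then $a$ and $b$ are admissible by \eqref{klein}, and summing the rules over $A$ shows that $F$ satisfies \eqref{split}. So does the sum in family~I, by \eqref{norm}, because contracting other edges preserves $i(e)$ and deleting them preserves $j(e)$.

\smallskip
\emph{Case 2: $(\mathrm D_{\bp})$ and $(\mathrm L)$ hold.} By \eqref{klein}, $a$ is admissible and $b_{\nl}$ is $Ya_{\nl}$ or $0$. The rules and \eqref{bridges} give
\begin{equation}\label{rec2}
F(\G)=\begin{cases}
ya_iF(\G\ba e)&\text{if $e$ is an orientable loop,}\\
a_iF(\G\ba e)+b_jF(\G/e)&\text{otherwise.}
\end{cases}
\end{equation}
We show that family~II satisfies \eqref{rec2} with $b_{\nl}=Ya_{\nl}$, and family~III with $b_{\nl}=0$. Let $u(\G,A)$ be the summand, taken to be $0$ in family~III when $\G|A$ is non-orientable, and let $e\notin A$. By \eqref{norm}, $u(\G,A)=a_iu(\G\ba e,A)$.

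If $e$ is not a loop, choose the forest for $A+e$ to contain $e$. Contracting $e$ in $\G|(A+e)$ preserves nullity and orientability. It lowers $d$ by one if $j=\bp$, and preserves $d$ if $j=\bs$. Hence $u(\G,A+e)=b_ju(\G/e,A)$.

If $e$ is a loop, then $A$ and $A+e$ have the same forests. So $u(\G,A+e)=Yu(\G,A)$, except that $u(\G,A+e)=0$ in family~III when $e$ is non-orientable. This proves \eqref{rec2} apart from non-orientable loops in family~II. For such a loop, $\G/e$ and $\G\ba e$ have the same vertex-coloured abstract graph, and $e$ remains a non-orientable loop in $\G/\hat A$. So $u(\G,A)=a_{\nl}u(\G/e,A)$ by \eqref{norm}, and $u(\G,A+e)=Ya_{\nl}u(\G/e,A)$, as required.

\smallskip
\emph{Case 3: $(\mathrm B)$ and $(\mathrm C_{\olh})$ hold.} This is dual to Case~2, and gives families $\mathrm{II}^*$ and $\mathrm{III}^*$.

\smallskip
\emph{Case 4: $(\mathrm B)$ and $(\mathrm L)$ hold.} The edges that are both orientable loops and orientable doops are those of type $(\bp,\olh)$. For every other edge, the rules and \eqref{bridges} give
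\begin{equation}\label{rec4}
F(\G)=\begin{cases}
ya_iF(\G\ba e)&\text{if $e$ is an orientable loop,}\\
xb_jF(\G/e)&\text{if $e$ is an orientable doop,}\\
a_iF(\G\ba e)+b_jF(\G/e)&\text{otherwise.}
\end{cases}
\end{equation}

\emph{Suppose first that $XY\neq1$.} If $\G$ has an edge of type $(\bp,\olh)$, then $(\mathrm B)$ and $(\mathrm L)$ give $w(\G,A)=XYw(\G,A)$ for all $A$, so $F(\G)=0$. Multiplying the two right-hand equations in \eqref{klein} gives $a_{\nl}b_{\nl}=0$, and hence $a_{\nl}=b_{\nl}=0$.

The function in family~IV satisfies these relations, whatever the value of $XY$. Indeed, every minor with a non-zero coefficient in \eqref{rec4} arises by deleting a non-doop or contracting a non-loop, and so has the same Euler genus as $\G$. Both sides therefore vanish unless $\G$ is plane. In a plane graph all loops and doops are orientable, the doops are the bridges, and no edge has type $(\bp,\olh)$. Then \eqref{rec4} is the classical recursion for $T$, with the factors $a_i$ and $b_j$ supplied by $p^{d(\G)}h^{d(\G^*)}$.

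\emph{Now suppose that $XY=1$.} Then $xy=x+y$, so $x$ and $y$ are non-zero and $1/x+1/y=1$. We have $b_t=Ya_t$ for every $t$: for $\bp$ by $(\mathrm B)$, for $\olh$ by $(\mathrm L)$, and for $\nl$ by \eqref{klein}. Thus
\begin{equation}\label{ab}
a_t=F(t)/y,\qquad b_t=F(t)/x .
\end{equation}
Put $z=F(\nl)$ and $\tau=F(\T)$. By $(\mathrm B)$, $\tau=x^2w(\T,E)$. Applying $(\mathrm C_{\nl})$ to $e$ and to $g$ in the state $(\LL,E)$ gives $b_{\nl}w(\T,E)=b_{\nl}^3$, that is, $z\tau=z^3$. Let $F_0$ be given by the formula of family~V if $z\neq0$, in which case $\tau=z^2$, and by that of family~VI if $z=0$. Then $F_0$ agrees with $F$ on $\T$ and on the five one-edge graphs.

Suppose that $j\neq\olh$, so that $e$ is a non-loop, a non-orientable loop, or a bridge of both $\G^*$ and $\G^*/\B$. In each case the four ranks $r(\G)$, $r(\G/\V)$, $r(\G^*)$, $r(\G^*/\B)$, and hence also $\gamma(\G)$, are the sums of their values on $j$ and on $\G/e$. Moreover $\G$ is orientable exactly when $j$ and $\G/e$ both are. With the dual statement, this gives
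\[F_0(\G)=F(j)F_0(\G/e)\ \text{ if } j\neq\olh,\qquad F_0(\G)=F(i)F_0(\G\ba e)\ \text{ if } i\neq\bp .\]
By \eqref{ab}, $F_0$ satisfies \eqref{rec4}.

Finally, let $e$ have type $(\bp,\olh)$. Deleting $e$ raises $r(\G^*)$ by one, fixes the other three ranks, and lowers $\gamma$ by two. It preserves orientability and non-orientability, since $e$ is an orientable loop. Contraction behaves dually. Hence
\[\bigl(F_0(\G),F_0(\G\ba e),F_0(\G/e)\bigr)\ \text{ is a scalar multiple of }\ (\tau,\,yh,\,xp).\]
So $F_0$ satisfies \eqref{full} for this type with any coefficients $a',b'$ such that $\tau=a'yh+b'xp$. Such coefficients exist whenever $(p,h)\neq(0,0)$. The coefficients of $F$ have this property, as we see by applying \eqref{full} to $\T$, and so $F=F_0$. If $p=h=0$, then $\tau=0$ and $z=0$. In that case $F$ lies in family~IV, since $T(\G;x,y)=x^{r(\G)}y^{r(\G^*)}$ for plane $\G$ when $XY=1$.
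\end{proof}

\subsection{The remaining statements}

\begin{proof}[Proof of Corollary~\ref{six}]
Regard such a function as an invariant of coloured ribbon graphs. The plane cycles of lengths two and three show that its coefficients $a',b'$ for ordinary edges satisfy
\[a'x+b'y=x+y,\qquad a'x^2+b'(x+y)=x^2+x+y .\]
So $a'=b'=1$, and the proof of Theorem~\ref{class} applies, with $XY\neq1$. By \eqref{inverse} the weight does not depend on the colours, so $a_{\bp}=X$, $b_{\olh}=Y$ and $p=h=1$. If $a$ is admissible, then $a_{\nl}=X^{1/2}$ and $N_a(\G/A)=X^{\rho(E)-\rho(A)}$. If $b$ is admissible, then $b_{\nl}=Y^{1/2}$ and $N_b(\G|A)=Y^{|A|-\rho(A)}$. Substituting in Definition~\ref{families}, and using $\rho(\hat A)=r(A)$, gives the table.

Conversely, all six functions equal $T$ on plane graphs. For these parameters the recursions \eqref{split}, \eqref{rec2} and \eqref{rec4} do not distinguish $\bs$ from $\bp$ or $\olh$ from $\olc$, so they depend only on the nine uncoloured types.
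\end{proof}

\begin{proof}[Proof of Proposition~\ref{splitprop}]
As in \cite{BR99,Z92}, we compare the two orders in which a pair of edges can be removed. If $\h$ has edge set $\{e,f\}$, then the pairs $\{\h\ba f,\h/e\}$ and $\{\h\ba e,\h/f\}$ have the same total step. So there is $\kappa(\h)\in\{0,\pm1\}$ such that
\[c_{\h\ba f}\,c_{\h/e}-c_{\h\ba e}\,c_{\h/f}=\kappa(\h)\Delta_c\]
for every $c$. Suppose that $F$ has been defined consistently on graphs with fewer edges than $\G$. Expand $\G$ at $e$ and then $f$, and subtract its expansion at $f$ and then $e$. The terms with one deletion and one contraction cancel, leaving
\begin{equation}\label{defect}
\kappa(\G|\{e,f\})\,\Delta_b\,F(\G/\{e,f\})-\kappa(\G/\{e,f\}^c)\,\Delta_a\,F(\G\ba\{e,f\}).
\end{equation}
If $\G$ has two edges, this is $\kappa(\G)(\Delta_b-\Delta_a)$. If it has more, both values of $F$ lie in the ideal generated by the one-edge values $a_t+b_t$. So the conditions are sufficient, by induction.

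Conversely, suppose that $F$ exists. Taking $\G=\K$ gives $\Delta_a=\Delta_b$. For $t\in\{\bs,\bp,\nl\}$ there is a three-edge graph $\G$ with an edge $g$ such that $\G/g\cong\K$, $\G|g=t$, and $\G\ba g$ is a join of two one-edge graphs. For $\nl$ take $\LL$. For $\bs$ and $\bp$, subdivide an edge of $\K$ by a vertex of a new colour or of the old colour, respectively. Since $\kappa$ vanishes on joins, \eqref{defect} gives $\Delta_a(a_t+b_t)=0$. The cases $\olh$ and $\olc$ are dual. Over a field, if $\Delta_a\neq0$ then every $a_t+b_t$ is zero, and so $F$ vanishes on every graph with an edge.
\end{proof}

\end{document}
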